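\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\A}{\tilde{\mathcal{A}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\parag}[1]{\paragraph{\textsc{#1.}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Cyclic vectors and monogenic (a,b)-modules.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}
We give a short proof of Barlet's structure theorem for regular (a,b)-modules with one generator, including the formula for their Bernstein polynomial. The generator is a cyclic vector for $b^{-1}a$ on the finite-dimensional space $E^\sharp/bE^\sharp$, and the theorem follows by Nakayama's lemma and Euclidean division. No Jordan--H\"older sequence and no induction on the rank are needed. We also deduce Barlet's rule for computing the Bernstein polynomial and his factorized presentation.

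\bigskip

\noindent AMS Classification: 32S25, 32S40, 34M35.

\bigskip

\noindent Key words: (a,b)-modules, frescos, Bernstein polynomial, Fuchs' criterion.

\tableofcontents

\section{Introduction.}

We study the relations satisfied by one element of a regular (a,b)-module. The motivating example is the class of a holomorphic form $\omega$ in the Brieskorn module of a function $f$. On the periods
$$ s\longmapsto \int_{\gamma_s}\omega/df $$
the operator $a$ is multiplication by $s$ and $b$ is integration from $0$, so that $ab-ba=b^2$. The class of $\omega$ generates a monogenic module, whose Bernstein polynomial controls the exponents in the expansions of these periods.

\smallskip

The basic result on such modules is D.~Barlet's first structure theorem [B.09, Th.~3.2.1]. It characterizes the annihilators of their generators and reads the Bernstein polynomial off a canonical element of the annihilator. The proof in [B.09] is the only one we know of; the later accounts [B.12], [B.21] and [B.25] refer back to that paper. It uses the existence of Jordan--H\"older sequences with rank one quotients $E_\lambda$, proved in [B.93], and a criterion for generating a normal submodule, to construct a factorized annihilator by induction on the rank. The converse needs a second induction, on the powers of $a$, and uniqueness is obtained from a description of the units of the algebra.

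\smallskip

The last step of that proof shows that the generator is a cyclic vector for $b^{-1}a$ on $E^\sharp/bE^\sharp$, where $E^\sharp$ is the saturation. Our simplification is to observe that this follows directly from the definition of $E^\sharp$, and to begin there. Both inductions, the results of [B.93] and the study of units are then unnecessary.

\smallskip

The idea of using the lattice generated by a cyclic vector is classical. It underlies the algebraic proofs of Fuchs' criterion for regular singular points; see [M.65], [K.70, \S 11], [P.-S.03, Ch.~3], and [G.-L.73] for saturated lattices. Barlet's theorem appears here as a form of that criterion in the variable $b$, over $\C[[b]]$ instead of $\C((b))$. We use no result from these works, nor from [B.09].

\bigskip

The paper is arranged as follows.

\smallskip

Section 2 contains two elementary lemmas. The structure theorem is Theorem \ref{Structure}, and its proof is complete at the end of \S 3.2.

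\smallskip

We then derive its two companions. Theorem \ref{Compute} contains [B.09, Th.~3.6.1], the tool for explicit computations. It becomes the statement that the minimal polynomial of a vector divides every polynomial annihilating it. Theorem \ref{Factor} is the second structure theorem [B.09, Th.~3.4.1], for which we follow Barlet's method. One clause of its original statement needs a correction, explained in \S 4.1. The realization by asymptotic expansions [B.09, \S 4] is a separate matter which we do not treat.

\section{Fuchsian elements and division.}

Put $\Ob:=\C[[b]]$ and $K:=\C((b))$. Let $K[a]$ be the ring of polynomials in $a$ with the rule $aS=Sa+b^2S'$ for $S\in K$. The $b$-adic completion of its subring $\Ob[a]$ is
$$ \A=\Big\{\sum_{n\ge0}b^nY_n(a)\ :\ Y_n\in\C[a]\Big\}. $$
We have $b^n\A=\A b^n$ and $\A/b\A=\C[a]$. The monomial $b^ia^j$ has degree $i+j$ in $(a,b)$. The {\bf valuation} of a nonzero element is the least degree of its monomials, and its {\bf initial form} is its homogeneous part of that degree. A homogeneous element of degree $k$ is {\bf monic in $a$} if its coefficient of $a^k$ is $1$.

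Set $\theta:=b^{-1}a\in K[a]$. Then
\begin{equation}\label{Leibniz}
\theta S=S\theta+bS'\qquad (S\in K).
\end{equation}
In particular $\theta b^j=b^j(\theta+j)$, which gives
\begin{equation}\label{Euler}
a^j=(b\theta)^j=b^j\,\theta(\theta+1)\cdots(\theta+j-1).
\end{equation}

\begin{defn}
An element $x\in\A$ is {\bf Fuchsian of degree $k$} if $x=P+b^2R$, where $P$ is homogeneous of degree $k$ and monic in $a$, and $R\in\Ob[a]$ has degree at most $k-1$ in $a$ and valuation at least $k-1$ in $(a,b)$.
\end{defn}

\begin{lemma}\label{Fuchs}
The Fuchsian elements of degree $k$ are exactly the elements
\begin{equation}\label{Form}
x=b^k\Big(\theta^k+\sum_{j<k}c_j(b)\,\theta^j\Big),\qquad c_j\in\Ob .
\end{equation}
For such an element $P=b^kp(\theta)$, where $p(z):=z^k+\sum_{j<k}c_j(0)z^j$.
\end{lemma}

\parag{Proof} The definition says that $x=a^k+\sum_{j<k}s_j(b)\,b^{k-j}a^j$ with $s_j\in\Ob$, and that $P$ is obtained by replacing each $s_j$ by $s_j(0)$. By \eqref{Euler}, the families $(b^{k-j}a^j)_{0\le j\le k}$ and $(b^k\theta^j)_{0\le j\le k}$ are related by a constant unitriangular matrix. $\hfill\blacksquare$

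\bigskip

The second lemma is the usual formal Weierstrass division; compare [B.09, Lemme 3.6.2 and Prop.~3.6.4]. It applies to every Fuchsian element. Write $\A_{<k}:=\bigoplus_{j<k}\Ob a^j$.

\begin{lemma}[Division]\label{Division}
If $x\in a^k+b\A$, then $\A=\A x\oplus\A_{<k}$. Thus $\A/\A x$ is free over $\Ob$ with basis $1,a,\dots,a^{k-1}$.
\end{lemma}

\parag{Proof} Let $y_0\in\A$. Dividing by $a^k$ in $\A/b\A=\C[a]$, write successively $y_n=q_nx+r_n+by_{n+1}$ with $q_n,r_n\in\C[a]$ and $\deg r_n<k$. Then
$$ y_0=\Big(\sum_n b^nq_n\Big)x+\sum_n b^nr_n\in\A x+\A_{<k}. $$
Suppose that $qx=r\in\A_{<k}$ with $q\neq0$. Cancelling a power of $b$ on the left, we may assume $q\notin b\A$. Modulo $b$, a nonzero multiple of $a^k$ then has degree less than $k$, which is impossible. $\hfill\blacksquare$

\section{The structure theorems.}

\subsection{Preliminaries.}

An {\bf (a,b)-module} of rank $k$ is a left $\A$-module $E$ which is free of rank $k$ over $\Ob$. It is {\bf monogenic} if $E=\A e$ for some $e\in E$. The space $E[b^{-1}]=K\otimes_\Ob E$ is a $K[a]$-module, and the {\bf saturation} $E^\sharp$ is its smallest $\theta$-stable $\Ob$-submodule containing $E$.

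One calls $E$ {\bf regular} if $E^\sharp$ is finitely generated over $\Ob$; equivalently, if $E$ embeds in an (a,b)-module $G$ with $aG\subset bG$. In this case $E^\sharp$ is a lattice in $E[b^{-1}]$, so $E^\sharp/bE^\sharp$ has dimension $k$ over $\C$. Since $\theta b=b(\theta+1)$, the operator $\theta$ acts on this space. The {\bf Bernstein polynomial} $B_E$ is the minimal polynomial of $-\theta$ on it.

\subsection{The first structure theorem.}

\begin{thm}[Barlet]\label{Structure}
Let $I$ be a left ideal of $\A$. Then $E:=\A/I$ is a regular (a,b)-module of rank $k$ if and only if $I=\A x$ for a Fuchsian element $x=P+b^2R$ of degree $k$. This element is uniquely determined by $I$, and
$$ (-b)^kB_E(-b^{-1}a)=P. $$
In particular $P$ depends only on the isomorphism class of $E$.
\end{thm}

\parag{Proof} Let $e\in E$ be the class of $1$.

\smallskip

Suppose that $E$ is regular of rank $k$. Since $\A=\C+a\A+b\A$ and $a=b\theta$, we have
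$$ E=\C e+aE+bE\subset\C e+bE^\sharp . $$
So $\C[\theta]e+bE^\sharp$ contains $E$. It is stable under $\theta$, and it is an $\Ob$-submodule of $E^\sharp$, as is every vector subspace containing $bE^\sharp$. By minimality of $E^\sharp$,
\begin{equation}\label{Cyclic}
E^\sharp=\C[\theta]e+bE^\sharp .
\end{equation}
In other words, the class $\bar e$ of $e$ is a cyclic vector for $\theta$ on the $k$-dimensional space $E^\sharp/bE^\sharp$. Hence $\bar e,\theta\bar e,\dots,\theta^{k-1}\bar e$ is a basis of this space, and by Nakayama's lemma $e,\theta e,\dots,\theta^{k-1}e$ generate $E^\sharp$ over $\Ob$. In particular there is a relation
\begin{equation}\label{Relation}
\theta^ke+\sum_{j<k}c_j(b)\,\theta^je=0,\qquad c_j\in\Ob .
\end{equation}
Multiplying it by $b^k$ gives a Fuchsian element $x\in I$ of degree $k$, by Lemma \ref{Fuchs}. By Lemma \ref{Division}, the map $\A/\A x\to E$ is a surjection between free $\Ob$-modules of the same rank $k$. It is therefore bijective, and $I=\A x$.

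\smallskip

Two Fuchsian elements of degree $k$ in $I$ differ by an element of $\A x\cap\A_{<k}=0$. This proves uniqueness.

\smallskip

Modulo $bE^\sharp$, the relation \eqref{Relation} reads $p(\theta)\bar e=0$, with $p$ as in Lemma \ref{Fuchs}. As $\bar e$ is cyclic and $p$ is monic of degree $k$, the minimal polynomial of $\theta$ on $E^\sharp/bE^\sharp$ is $p$. Thus $B_E(z)=(-1)^kp(-z)$, and $(-b)^kB_E(-\theta)=b^kp(\theta)=P$.

\smallskip

Conversely, let $I=\A x$ with $x$ as in \eqref{Form}. By Lemma \ref{Division}, $E$ is free over $\Ob$ with basis $e,ae,\dots,a^{k-1}e$, and $xe=0$ gives \eqref{Relation} in $E[b^{-1}]$. The module $L:=\sum_{j<k}\Ob\,\theta^je\subset E^\sharp$ contains $E$ by \eqref{Euler}, and it is $\theta$-stable by \eqref{Leibniz} and \eqref{Relation}. So $E^\sharp=L$ is finitely generated, and $E$ is regular. $\hfill\blacksquare$

\bigskip

As in [B.09], we write $P_E:=P$ and call it the {\bf Bernstein element} of $E$.

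\subsection{Computing the Bernstein polynomial.}

In examples one usually finds some relation $ye=0$ rather than the canonical one. The last assertion below is [B.09, Th.~3.6.1]; for the divisibility, see also [B.21, \S 2.3]. The proofs there invert operators on the module or pass to the $a$-adic completion of $\A$. With \eqref{Cyclic} neither is needed.

\begin{thm}[Barlet]\label{Compute}
Let $e$ be an element of a regular (a,b)-module $E$, and put $F:=\A e$. Suppose that $ye=0$, where the initial form $Q$ of $y\in\A$ has degree $d$ and is monic in $a$. Write $Q=b^dq(\theta)$, with $q\in\C[z]$ monic of degree $d$. Then $F$ is regular and $B_F(z)$ divides $q(-z)$. If $F$ has rank at least $d$, then its rank is $d$ and $P_F=Q$.
\end{thm}

\parag{Proof} As $\Ob$ is principal, the inclusions $F\subset E$ and $F^\sharp\subset E^\sharp$ show that $F$ is a regular (a,b)-module. Modulo $b^{d+1}\A$, the element $y-Q$ is a finite linear combination of monomials $b^ia^j$ with $i+j>d$. By \eqref{Euler} it sends $e$ into $b^{d+1}F^\sharp$. Hence $q(\theta)e\in bF^\sharp$.

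By the preceding proof, $\bar e$ is cyclic in $F^\sharp/bF^\sharp$. So the minimal polynomial $p$ of $\theta$ on this space has degree equal to the rank of $F$, and it divides $q$. If that rank is at least $d$, then $p=q$ and $P_F=b^dq(\theta)=Q$. $\hfill\blacksquare$

\subsection{The second structure theorem.}

For $\lambda\in\C$ put $E_\lambda:=\A/\A(a-\lambda b)$. Given $\lambda_1,\dots,\lambda_k\in\C$, let $m_j$ be the largest of the differences $\lambda_h-\lambda_j$, $h>j$, which lie in $\N=\{0,1,\dots\}$. Put $m_j:=-1$ if there is none.

\begin{thm}[Barlet]\label{Factor}
Let $E$ be a monogenic regular (a,b)-module of rank $k\ge1$, and let $0=F_0\subset F_1\subset\dots\subset F_k=E$ be submodules with $F_j/F_{j-1}\simeq E_{\lambda_j}$. Then $E\simeq\A/\A\Pi$ with
$$ \Pi=(a-\lambda_1b)S_1^{-1}(a-\lambda_2b)S_2^{-1}\cdots S_{k-1}^{-1}(a-\lambda_kb), $$
where $S_j\in\C[b]$, $S_j(0)=1$ and $\deg S_j\le k-j+m_j$.
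\end{thm}

\parag{Proof} It is enough to find a generator of $E$ annihilated by such a $\Pi$, since $\A/\A\Pi$ is free of rank $k$ by Lemma \ref{Division}. The case $k=1$ is clear, so let $k\ge2$. The monogenic module $E/F_1$ is regular, because its saturation lies in the image of $E^\sharp$. By induction it has a generator annihilated by
$$ \Pi'=(a-\lambda_2b)S_2^{-1}\cdots S_{k-1}^{-1}(a-\lambda_kb), $$
with $S_2,\dots,S_{k-1}$ as required. Let $e\in E$ be any lift of this generator.

By Theorem \ref{Structure}, $E/bE\simeq\C[a]/(a^k)$. As $E/F_1$ is free over $\Ob$, the image of $F_1$ in this space is an $a$-stable line, hence is $\C a^{k-1}$. The class of $e$ generates the quotient $\C[a]/(a^{k-1})$, so it has a nonzero constant term. Therefore $e$ generates $E$ by Nakayama's lemma, and $\Pi'e\equiv a^{k-1}e\not\equiv0$ modulo $bE$. Since $\Pi'e\in F_1$, we may write
$$ \Pi'e=S\varepsilon,\qquad S\in\Ob,\quad S(0)=1, $$
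where $F_1=\Ob\varepsilon$ and $a\varepsilon=\lambda_1b\varepsilon$.

It remains to truncate $S$. From $(a-\lambda b)b^n\varepsilon=(\lambda_1+n-\lambda)b^{n+1}\varepsilon$ we get
$$ \Pi'b^n\varepsilon\equiv\prod_{h=2}^k(\lambda_1+n+k-h-\lambda_h)\;b^{n+k-1}\varepsilon \pmod{b^{n+k}F_1}. $$
The product is nonzero for $n>m_1$. Solving term by term, we see that $\Pi'F_1$ contains $b^{k+m_1}F_1$. Let $S_1$ be the part of $S$ of degree at most $k-1+m_1$, and choose $v\in F_1$ with $\Pi'v=(S-S_1)\varepsilon$. Then $e-v$ is another lift, hence a generator of $E$, and $(a-\lambda_1b)S_1^{-1}\Pi'$ annihilates it. $\hfill\blacksquare$

\section{An example and a comment.}

\subsection{The degrees of the polynomials $S_j$.}

Theorem \ref{Factor} gives the general bound of [B.09, Th.~3.4.1]. In particular $\deg S_j\le k-j-1$ when $\lambda_j\notin\lambda_h-\N$ for all $h>j$. The January 2009 version of [B.09] states this special case with the hypothesis imposed only for $h=j+1$. That is not sufficient, as the following example shows. (A module of the same kind occurs, for another purpose, in the introduction of [B.12].)

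Take $(\lambda_1,\lambda_2,\lambda_3)=(0,\frac12,0)$. For $S\in1+b\Ob$ put
$$ \Pi_S:=aS^{-1}(a-\tfrac12b)a,\qquad E(S):=\A/\A\Pi_S . $$
The element $S\Pi_S=b^3(\theta+2-bS'/S)(\theta+\frac12)\theta$ is Fuchsian, so $E(S)$ is regular of rank $3$. If $e$ is the class of $1$, the basis $S^{-1}(a-\frac12b)ae$, $ae$, $e$ defines a filtration with successive quotients $E_0$, $E_{1/2}$, $E_0$.

Make $K$ an $\A$-module by letting $a$ act as $b^2\,d/db$. Then $\mathrm{Hom}_{\A}(E(S),K)$ is the kernel of $\Pi_S$ on $K$. The kernel of $aS^{-1}$ is $\C S$. The operator $(a-\frac12b)a$ sends $b^n$ to $n(n+\frac12)b^{n+2}$, so its kernel is $\C$ and its image consists of the series with no term in $b^2$. Thus $\mathrm{Hom}_{\A}(E(S),K)$ has dimension $2$ if $S$ has no term in $b^2$, and dimension $1$ otherwise. Consequently $E(1+b^2)$ has no presentation with these $\lambda_j$ in which $\deg S_1\le1$ and $S_2=1$.

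\subsection{Closing comment.}

The proof of Theorem \ref{Structure} chooses no eigenvalue and solves no differential equation. It is valid without change over any field in place of $\C$.

Its only infinite process is in Lemma \ref{Division}. If one works in a ring of polynomials in $a$, that lemma is replaced, for Fuchsian $x$, by ordinary division by a monic polynomial. Theorems \ref{Structure} and \ref{Compute} therefore hold, with the same proofs, when $\Ob$ and $\A$ are replaced by $\mathcal B$ and $\mathcal B[a]$. Here $\mathcal B$ is any discrete valuation ring between $\C[b]$ and $\C[[b]]$ which has uniformizer $b$ and is stable under $d/db$. This includes the ring $\C\{\{b\}\}$ of the convergent theory [B.23].

\section{References.}

\begin{itemize}

\item{[B.93]} Barlet, D. {\it Th\'eorie des (a,b)-modules I}, in Complex Analysis and Geometry, Plenum Press (1993), p.~1--43.

\item{[B.09]} Barlet, D. {\it P\'eriodes \'evanescentes et (a,b)-modules monog\`enes}, arXiv:0901.1953 (January 2009).

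\item{[B.12]} Barlet, D. {\it Asymptotics of a vanishing period: general existence theorem and basic properties of frescos}, arXiv:1201.2757.

\item{[B.21]} Barlet, D. {\it Algebraic differential equations of periods integrals}, arXiv:2101.09955.

\item{[B.23]} Barlet, D. {\it Generalized Brieskorn modules I: convergent (a,b)-modules}, arXiv:2307.04395.

\item{[B.25]} Barlet, D. {\it Generalized Brieskorn modules II: higher Bernstein polynomials and multiple poles}, arXiv:2503.04383.

\item{[G.-L.73]} G\'erard, R. and Levelt, A.~H.~M. {\it Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires}, Ann. Inst. Fourier 23 (1973), p.~157--195.

\item{[K.70]} Katz, N. {\it Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), p.~175--232.

\item{[M.65]} Manin, Yu. {\it Moduli fuchsiani}, Ann. Scuola Norm. Sup. Pisa (3) 19 (1965), p.~113--126.

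\item{[P.-S.03]} van der Put, M. and Singer, M. {\it Galois theory of linear differential equations}, Grundlehren der math. Wiss. 328, Springer (2003).

\end{itemize}

\end{document}
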